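\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{innerthm}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{Ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tL}{\widetilde{\mathcal{L}}}
\newcommand{\tF}{\widetilde{\mathcal{F}}}
\newcommand{\tG}{\widetilde{G}}

\begin{document}

\title[Sharp interior regularity for Yamabe-type equations]{Sharp interior regularity for strong and viscosity solutions to fully nonlinear Yamabe-type equations}
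\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that continuous viscosity solutions to concave fully nonlinear Yamabe-type equations in the positive cone are locally $C^{1,1}$, on any Riemannian manifold. The same holds for all $W^{2,n}$-strong solutions. For the $\sigma_k$-Yamabe equation and the $\sigma_k/\sigma_l$ equations, we show that all $W^{2,p}$-strong solutions are regular if and only if $p\geq k$. We also find the optimal exponent for the trace-modified equations.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth Riemannian manifold of dimension $n\geq 2$ without boundary, for instance a domain in $\R^n$, and let $S$ be a smooth symmetric $(0,2)$-tensor on $M$. To a positive function $u$ we associate the tensor
\[
A_u=\nabla^2u-\frac{|\nabla u|^2}{2u}g+uS,
\]
whose eigenvalues with respect to $g$ are written $\lambda(A_u)$. This paper concerns the interior regularity of solutions to
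\begin{equation}\label{eq}
f(\lambda(A_u))=\psi(x,u),\qquad \lambda(A_u)\in\overline\Gamma.
\end{equation}
Throughout, $\psi\in C^{1,1}_\loc(M\times(0,\infty))$ is nonnegative, and $(f,\Gamma)$ is subject to the usual conditions:
\begin{align}
&\Gamma\subset\R^n\text{ is an open convex symmetric cone with }\Gamma_n^+\subseteq\Gamma\subseteq\Gamma_1^+,\\
&f\in C^\infty(\Gamma)\cap C^0(\overline\Gamma)\text{ is symmetric, concave and homogeneous of degree one},\\
&f=0\text{ on }\partial\Gamma,\text{ while }f>0\text{ and }\partial f/\partial\lambda_i>0\text{ in }\Gamma.
\end{align}
Here $\Gamma_k^+=\{\sigma_1>0,\dots,\sigma_k>0\}$, and $\sigma_j$ is the $j$th elementary symmetric polynomial.

A \emph{$W^{2,p}$-strong solution} is a function $u\in W^{2,p}_\loc(M)$ with $\ln u\in L^\infty_\loc(M)$ which satisfies \eqref{eq} a.e. It is not assumed to be continuous. A \emph{viscosity solution} is a positive continuous function $u$ with the following two properties. If $\varphi\in C^2$ touches $u$ from above at a point, then $\lambda(A_\varphi)\in\overline\Gamma$ and $f(\lambda(A_\varphi))\geq\psi(x,u)$ there. If $\varphi$ touches $u$ from below, then $\lambda(A_\varphi)\notin\Gamma$ or $f(\lambda(A_\varphi))\leq\psi(x,u)$ there.

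When $n\geq3$ and $S$ is the Schouten tensor of $g$, the Schouten tensor of $u^{-2}g$ is $u^{-1}A_u$. The choice $(f,\Gamma)=(\sigma_k^{1/k},\Gamma_k^+)$ and $\psi(x,z)=z^{-1}$ then gives the $\sigma_k$-Yamabe equation of Viaclovsky \cite{Via}. Local first and second derivative estimates for \emph{smooth} solutions are well established; see \cite{GW,LL,Chen,Wang,Li}, and \cite{JT} for related degenerate equations. Less is known about weak solutions. Li, Nguyen \& Wang \cite{LNW} showed that viscosity solutions to $\lambda(A_u)\in\partial\Gamma$ on Euclidean domains are locally Lipschitz, and Ma \& Wu \cite{MW} studied the measure associated with $\sigma_k(\lambda(A_u))$. If $A_u$ is replaced by $-A_u$, viscosity solutions need not be differentiable \cite{LN}; see \cite{Wu} for partial regularity in that case.

The results closest to ours concern strong solutions on Euclidean domains, with $S=0$ and $\psi>0$. Duncan \& Nguyen \cite{DN} proved $C^{1,1}$ regularity for $\sigma_k^{1/k}$ when $p>kn/2$. Duncan \cite[Theorem 1.3]{Dun}, adapting an argument of Bao, Chen, Guan \& Ji \cite{BCGJ}, treated operators whose linearisation $F$ obeys
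\begin{equation}\label{struct}
(\tr F(A))^n\leq C\det F(A)\,\big(\tr A/f(\lambda(A))\big)^\gamma .
\end{equation}
He showed that locally Lipschitz $W^{2,p}$-strong solutions are $C^{1,1}_\loc$ if $p=n>\gamma$ or $p>\gamma\geq n$. For $\sigma_k^{1/k}$ one has $\gamma=k(k-1)$, and \cite[Remark 1.8]{Dun} asks for the sharp range of $p$. We answer this question. We also remove \eqref{struct}, the Lipschitz assumption, the strict positivity of $\psi$ and the flatness of $g$.

To state the results, let $\one=(1,\dots,1)$, and for $2\leq k\leq n$ and $0<\tau\leq1$ put
\[
(\Gamma_k^+)^\tau=\{\lambda:\tau\lambda+(1-\tau)\sigma_1(\lambda)\one\in\Gamma_k^+\},\qquad p_{k,\tau}=1+\frac{(k-1)\tau}{\tau+n(1-\tau)}.
\]
For a general cone, define $\mu_\Gamma\in[0,n-1]$ by $(-\mu_\Gamma,1,\dots,1)\in\partial\Gamma$. Let $\kappa_\Gamma$ be the least $m$ for which the vector $(1,\dots,1,0,\dots,0)$ with $m$ ones lies in $\Gamma$.

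\begin{Ex}
The operators $(\sigma_k/\sigma_l)^{1/(k-l)}$, $0\leq l<k$, are defined on $\Gamma=\Gamma_k^+$. Here $p_{k,1}=\kappa_\Gamma=n/(1+\mu_\Gamma)=k$.
\end{Ex}

\begin{Ex}
For $\Gamma=(\Gamma_k^+)^\tau$ one computes $n/(1+\mu_\Gamma)=p_{k,\tau}$. These cones arise when the Schouten tensor is replaced by its trace modification $\frac1{n-2}\big(\operatorname{Ric}-\frac{tR}{2(n-1)}g\big)$, $t<1$, in which case $\tau=\frac{n-2}{n-1-t}$.
\end{Ex}

Our first theorem requires no Sobolev regularity.

\begin{thm}\label{A}
Every viscosity solution $u$ to \eqref{eq} belongs to $C^{1,1}_\loc(M)$. For open sets $\Omega'\Subset\Omega\Subset M$,
\begin{equation}\label{est}
\|u\|_{C^{1,1}(\Omega')}\leq C,
\end{equation}
where $C$ depends only on $\Omega',\Omega,g,S,\psi,f(\one)$ and an upper bound for $\|\ln u\|_{L^\infty(\Omega)}$.
\end{thm}

The next two theorems give sufficient and necessary conditions on $p$ for the regularity of strong solutions.

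\begin{thm}\label{B}
Suppose that $(\Gamma_k^+)^\tau\subseteq\Gamma$ and $p\geq p_{k,\tau}$. If $p_{k,\tau}$ is not an integer, suppose also that either $M$ is a Euclidean domain or $p>p_{k,\tau}$. Then every $W^{2,p}$-strong solution to \eqref{eq} agrees a.e.\ with a viscosity solution. Hence it belongs to $C^{1,1}_\loc(M)$ and satisfies \eqref{est}.

In particular, $p=k$ suffices whenever $\Gamma_k^+\subseteq\Gamma$, and $p=n$ suffices for every $(f,\Gamma)$.
\end{thm}

\begin{thm}\label{C}
Let $S=0$, $\psi(x,z)=z^{-1}$ and $p\geq1$.
\begin{enumerate}
\item[(a)] If $p<n/(1+\mu_\Gamma)$, then on a Euclidean ball there is a $W^{2,p}$-strong solution to \eqref{eq} which is $C^1$ but not $C^{1,1}_\loc$.
\item[(b)] If $p<\kappa_\Gamma$, then on a Euclidean ball there is a $W^{2,p}$-strong solution to \eqref{eq} which is Lipschitz but not $C^1$.
\end{enumerate}
\end{thm}

\begin{cor}
Let $\Gamma=(\Gamma_k^+)^\tau$, let $f$ be any operator on $\Gamma$ as above, and let $p\geq 1$. Then $C^{1,1}_\loc$ regularity holds for all $W^{2,p}$-strong solutions to all equations \eqref{eq} on Euclidean domains if and only if $p\geq p_{k,\tau}$. For the $\sigma_k$ and $\sigma_k/\sigma_l$ equations, the condition is $p\geq k$.
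\end{cor}

\begin{rmk}
If $\psi>0$, then \eqref{est} confines $\lambda(A_u)$ locally to a compact subset of $\Gamma$. The Evans--Krylov and Schauder theories \cite{CC} then give $u\in C^{2,\alpha}_\loc$, and $u$ is smooth if $\psi$ is. Thus viscosity solutions and $W^{2,k}$-strong solutions to the $\sigma_k$-Yamabe equation are smooth on every manifold.
\end{rmk}

\begin{rmk}
The lower bound on $u$ cannot be dropped. For $k<n/2$, a multiple of $|x|$ solves the $\sigma_k$-Yamabe equation a.e., and it lies in $W^{2,p}_\loc(\R^n)$ for all $p<n$. The gradient term in $A_u$ is also essential, since $\sigma_k(\lambda(\nabla^2u))=\psi>0$ can have singular viscosity solutions when $k\geq3$ \cite{Urb}.
\end{rmk}

\begin{rmk}
The optimal exponent is also $k$ for any cone with $\Gamma_k^+\subseteq\Gamma$ and $\kappa_\Gamma=k\geq2$. An example is the cone on which every sum of $n-k+1$ entries is positive. For an arbitrary cone, Theorems \ref{B} and \ref{C} give upper and lower bounds for the optimal exponent, but we do not determine it. We also leave open the endpoint $p=p_{k,\tau}$ on curved manifolds when $p_{k,\tau}$ is not an integer.
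\end{rmk}

We end the introduction with a description of the methods. Taking second differences of $|\nabla u|^2$ produces a positive term, which drives the a priori estimates of \cite{GW,Chen}. In \cite{Dun} the increment is fixed, and this term serves only to absorb errors. We maximise over the increment as well as the base point, which makes the term comparable with the square of the second difference quotient. We do this with the tripling of variables of Ishii \& Lions \cite{IL}, after a Lipschitz estimate in the spirit of Barles \cite{Bar}.

Theorem \ref{B} rests on a version of Bony's maximum principle \cite{Bony} which tolerates quadratic gradient terms and discontinuous functions. For integer exponents we compare with an auxiliary $\sigma_k$ equation, as Kuo \& Trudinger \cite{KT} did for linear operators, and use a divergence computation related to those of Gonz\'alez \cite{Gon} and Han \cite{Han}. For non-integer exponents we use an integral inequality and an obstacle argument from the recent proof of Pucci's conjecture by Chen, Trudinger \& Wang \cite{CTW} (see also \cite{HW}). No other part of the paper depends on that preprint. Theorem \ref{C}(a) is a conformally invariant staircase construction, of the kind used in convex integration \cite{AFS}.

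\section{Proof of Theorem \ref{A}}

We work with the more general equations considered in \cite[Section 2]{Dun}. Let $H>0$ and $\psi_1,\psi_2\geq0$ be functions, and $J$ a symmetric $(0,2)$-tensor, all locally $C^{1,1}$ in $(x,z)$ for $z$ in an open interval. Set
\[
A_{H,J}[u]=\nabla^2u-H(x,u)|\nabla u|^2g+J(x,u),
\]
and consider
\begin{equation}\label{gen}
f(\lambda(A_{H,J}[u]))=\psi_1(x,u)+\psi_2(x,u)|\nabla u|^2,\qquad\lambda(A_{H,J}[u])\in\overline\Gamma.
\end{equation}
Given $\Omega\Subset M$ and an interval $[z_0,z_1]$, we will use the condition that for some $z_*<z_0$,
\begin{equation}\label{mono}
\partial_z\big[(z-z_*)(H+\theta\psi_2)\big]>0\quad\text{on }\overline\Omega\times[z_0,z_1]\quad\text{for }0\leq\theta\leq1/f(\one).
\end{equation}
This holds if $z_1-z_0$ is small, so it is automatic locally on the range of a continuous function. If $\psi_2=0$, it holds on every interval when $H$ is constant, and on every positive interval when $H=1/(2z)$ (take $z_*=z_0/2$). Theorem \ref{A} therefore follows from:

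\begin{customthm}{\ref{A}$'$}\label{A'}
Every continuous viscosity solution $u$ to \eqref{gen} belongs to $C^{1,1}_\loc$. Suppose that $u(\Omega)\subseteq[z_0,z_1]$, that \eqref{mono} holds and that $\Omega'\Subset\Omega$. Then $\|u\|_{C^{1,1}(\Omega')}$ is bounded in terms of $\Omega',\Omega,g,f(\one),z_*,z_0,z_1$, the $C^{1,1}$ norms of $H,J,\psi_1,\psi_2$, and positive lower bounds for $H$ and the left side of \eqref{mono}.
\end{customthm}

\subsection{Notation and outline of the proof}

We first write \eqref{gen} as a Bellman equation. For symmetric matrices put $a\cdot X=\tr(aX)$. Let $\cK$ be the set of pairs $\alpha=(a,\theta)$ such that $\tr a=1$, $\theta\geq0$ and
\[
a\cdot X\geq\theta f(\lambda(X))\quad\text{whenever }\lambda(X)\in\overline\Gamma.
\]
For such pairs $a\geq0$ and $\theta\leq1/f(\one)$. The set $\cK$ is compact and convex, and contains $\alpha_0=(I/n,0)$. The cone $\{(X,s):\lambda(X)\in\overline\Gamma,\ s\leq f(\lambda(X))\}$ is closed and convex \cite{CNS}, so duality gives
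\[
\min_{\cK}\,(a\cdot X-\theta s)=\max\{t:\lambda(X-tI)\in\overline\Gamma,\ f(\lambda(X-tI))\geq s\}.
\]
Thus the minimum is nonnegative exactly when $\lambda(X)\in\overline\Gamma$ and $f(\lambda(X))\geq s$. It is positive exactly when $\lambda(X)\in\Gamma$ and $f(\lambda(X))>s$.

Fix a coordinate ball $B_4\Subset\Omega$, and let $D$ denote differentiation in the coordinates. Choose a smooth orthonormal frame, given by the columns of a matrix $\Xi(x)$. Expressing tensors in this frame, set
\[
\cL_\alpha[u]=a\cdot A_{H,J}[u]-\theta(\psi_1+\psi_2|\nabla u|^2),\qquad\cF=\min_{\alpha\in\cK}\cL_\alpha.
\]
Then \eqref{gen} is equivalent to $\cF[u]=0$, both pointwise and in the viscosity sense. In coordinates,
\begin{gather*}
\cL_\alpha[u]=a_\alpha(x)\cdot D^2u-G_\alpha(x,u,Du),\qquad a_\alpha=\sum_i\xi_{\alpha,i}\otimes\xi_{\alpha,i},\\
G_\alpha(x,z,q)=(H+\theta\psi_2)(x,z)|q|_g^2+b_\alpha(x)\cdot q+c_\alpha(x,z),
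\end{gather*}
where the $\xi_{\alpha,i}$ are the columns of $\Xi\sqrt a$. All coefficients are bounded in $C^{1,1}$ uniformly in $\alpha$. In this section $c$ and $C$ are positive constants depending only on the quantities listed in Theorem \ref{A'}.

We also use the variable $V=\ln(u-z_*)$, which takes values in a fixed interval $[r_0,r_1]$. Put
\[
\tL_\alpha[V]=e^{-V}\cL_\alpha[z_*+e^V]=a_\alpha\cdot D^2V-\tG_\alpha(x,V,DV),\qquad\tF=\min_\alpha\tL_\alpha.
\]
The part of $\tG_\alpha(x,r,q)$ that is quadratic in $q$ equals $e^r(H+\theta\psi_2)(x,z_*+e^r)|q|_g^2-a_\alpha(q,q)$. So by \eqref{mono}, for $r\in[r_0,r_1]$,
\begin{equation}\label{Gt}
\partial_r\tG_\alpha\geq c|q|^2-C,\qquad|D_x\tG_\alpha|\leq C(1+|q|^2),\qquad|D_q\tG_\alpha|\leq C(1+|q|).
\end{equation}
Finally, let $\rho(y)=(1-|y|^2)^{-1}$ on $B_1$, so that $\rho\geq1$, $|D\rho|\leq2\rho^2$ and $|D^2\rho|\leq C\rho^3$.

The proof has two steps. The first lemma will give a Lipschitz estimate, and is stated so that it also applies to strong solutions. We write $\overline J^{2,\pm}$ for the closed semijets of \cite{CIL}.

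\begin{lem}\label{two}
There are constants $L,c_1>0$ such that the following holds with $\Phi(x,y)=L\rho(y)|x-y|$. Let $V:\overline B_2\to[r_0,r_1]$ be an upper semicontinuous viscosity subsolution to $\tF=0$ in $B_2$. Suppose that $V(x)-W(y)-\Phi(x,y)$ has a local maximum at a point $(x,y)\in\overline B_2\times B_1$ with $x\neq y$, where $W$ is continuous near $y$. If $r\in[r_0,r_1]$ and $V(x)-r\geq\Phi(x,y)$, then there is $(q,Y)\in\overline J^{2,-}W(y)$ with
\[
|q|\geq1\quad\text{and}\quad\tF(y,r,q,Y)\geq c_1|q|^2\,(V(x)-r).
\]
\end{lem}

The second lemma improves Lipschitz continuity to semiconcavity.

\begin{lem}\label{three}
Let $u$ be a viscosity solution to $\cF=0$ with values in $[z_0,z_1]$ and Lipschitz constant at most $\ell\geq1$ on $\overline B_2$. Then, with $C$ depending also on $\ell$,
\[
u(x+h)+u(x-h)-2u(x)\leq C\rho(x)^2|h|^2\quad\text{for }x\in B_1,\ |h|\leq1.
\]
\end{lem}

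Both proofs use the theorem on sums \cite[Theorem 3.2]{CIL}, which we recall. Suppose $\sum_iu_i(x_i)-\Psi$ has an interior local maximum, where the $u_i$ are upper semicontinuous and $\Psi$ is $C^2$ near the maximum point. Then for every $\eta>0$ there are $X_i$ with
\[
(D_{x_i}\Psi,X_i)\in\overline J^{2,+}u_i(x_i),\qquad\operatorname{diag}(X_i)\leq D^2\Psi+\eta(D^2\Psi)^2.
\]
In our applications $\Psi>0$ at the maximum point. We take $\eta$ so small that the last term has norm at most $\Psi$.

\subsection{Proof of Lemma \ref{two}}

Since $\Phi(x,y)\leq r_1-r_0$, we have $x\in B_2$ if $L$ is large. Put $\Lambda=L\rho(y)$, $q'=D_x\Phi$ and $q=-D_y\Phi$. Then
\[
|q'|=\Lambda,\qquad|q-q'|\leq2\rho\Phi=2\Lambda\Phi/L,
\]
so $1\leq\Lambda/2\leq|q|\leq2\Lambda$ for large $L$. The theorem on sums provides $(q',X)\in\overline J^{2,+}V(x)$ and $(q,Y)\in\overline J^{2,-}W(y)$. We test its matrix inequality on the vectors $(\xi_{\alpha,i}(x),\xi_{\alpha,i}(y))$, whose two components differ by at most $C|x-y|$. This gives, for every $\alpha$,
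\[
a_\alpha(x)\cdot X-a_\alpha(y)\cdot Y\leq CL\big(\rho+|D\rho|+|D^2\rho|\big)|x-y|\leq C\rho^2\Phi.
\]
As $V$ is a subsolution, $a_\alpha(x)\cdot X\geq\tG_\alpha(x,V(x),q')$. By \eqref{Gt}, therefore,
\begin{align*}
\tL_\alpha(y,r,q,Y)&\geq\tG_\alpha(x,V(x),q')-\tG_\alpha(y,r,q)-C\rho^2\Phi\\
&\geq(c\Lambda^2-C)(V(x)-r)-C\Lambda^2|x-y|-C\Lambda|q-q'|-C\rho^2\Phi.
\end{align*}
Each of the last three terms is bounded in size by $C\Lambda^2\Phi/L\leq C\Lambda^2(V(x)-r)/L$. The lemma follows on fixing $L$ large. \qed

\subsection{Proof of Lemma \ref{three}}

Fix $\ep\in(0,1)$. For $x_0\in B_1$ and $x_1,x_2\in\overline B_2$ write
\[
h=x_1-x_2,\quad s=x_1+x_2-2x_0,\quad\omega=|h|^2+\ep|h|^{1/2},\quad\Theta=(\omega^2+|s|^2)^{1/2},
\]
and define
\[
K=\sup_{\Theta\neq0}\frac{u(x_1)+u(x_2)-2u(x_0)}{\rho(x_0)^2\,\Theta}.
\]
It suffices to bound $K$ independently of $\ep$, so assume $K\geq4\ell$. The numerator is at most $\ell(|h|+|s|)$, and hence the quotient is at most $\ell\rho^{-2}(1+|h|^{1/2}/\ep)$. Thus $K$ is finite, and along a maximising sequence $\rho(x_0)$ is bounded and $h$ stays away from zero. The supremum is therefore attained at a point with $h\neq0$.

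Put $\Lambda=K\rho(x_0)^2$. At the maximum point,
\begin{equation}\label{touch}
u(x_1)+u(x_2)-2u(x_0)=\Lambda\Theta.
\end{equation}
Hence $\Lambda\Theta\leq\ell|h|+\ell\Theta$, and so $\Lambda\Theta\leq2\ell|h|$. This gives $|h|\leq\frac12$ and $|s|\leq\frac14$, so $x_1,x_2\in B_2$. We apply the theorem on sums to $u(x_1)+u(x_2)-2u(x_0)-\Lambda\Theta$. It gives $(q_i,X_i)\in\overline J^{2,+}u(x_i)$ for $i=1,2$ and $(q_0,X_0)\in\overline J^{2,-}u(x_0)$, where
\[
q_1=\Lambda(D_s\Theta+D_h\Theta),\quad q_2=\Lambda(D_s\Theta-D_h\Theta),\quad q_0=\Lambda D_s\Theta-\tfrac12\Theta D\Lambda.
\]
Each $q_i$ has length at most $\ell$.

\smallskip\noindent\textit{Estimate 1: gradients.} Since $\Lambda|s|/\Theta=\frac12|q_1+q_2|\leq\ell$, we have $|s|\leq\Theta/4$, and so $\omega^2\geq\frac34\Theta^2$. Also $|D\omega|\geq\omega/(2|h|)$, whence $|D_h\Theta|=\omega|D\omega|/\Theta\geq\frac38\Theta/|h|$. As $\Theta\geq|h|^2$, we obtain
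\begin{equation}\label{grads}
|q_1-q_2|^2\geq\tfrac12\Lambda^2\Theta,\qquad|q_1+q_2-2q_0|=\Theta|D\Lambda|\leq4\rho\Lambda\Theta.
\end{equation}

\noindent\textit{Estimate 2: the terms $G_\alpha$.} Let $P_i=(x_i,u(x_i),q_i)$ and $\overline P=\frac12(P_1+P_2)$. Since $H>0$, there are $c,C>0$ such that $G_\alpha-c|q|^2+C(|x|^2+z^2)$ is convex on $\overline B_2\times[z_0,z_1]\times\{|q|\leq\ell\}$. Therefore
\[
G_\alpha(P_1)+G_\alpha(P_2)-2G_\alpha(\overline P)\geq c|q_1-q_2|^2-C|h|^2.
\]
By \eqref{touch} and \eqref{grads}, $|\overline P-P_0|\leq C\rho\Lambda\Theta$. Hence
\begin{equation}\label{Gest}
G_\alpha(P_1)+G_\alpha(P_2)-2G_\alpha(P_0)\geq c\Lambda^2\Theta-C\rho\Lambda\Theta.
\end{equation}

\noindent\textit{Estimate 3: second order terms.} Let $\xi=\xi_{\alpha,i}$, and let dots denote derivatives along the straight line through $(x_1,x_2,x_0)$ with velocity $(\xi(x_1),\xi(x_2),\xi(x_0))$. Since $\xi\in C^{1,1}$,
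\[
|\dot h|\leq C|h|,\qquad|\dot s|\leq C(|h|^2+|s|)\leq C\Theta.
\]
It follows that $|\dot\omega|+|\ddot\omega|\leq C\omega$, and then that $|\dot\Theta|+|\ddot\Theta|\leq C\Theta$. Moreover $|\dot\Lambda|\leq C\rho\Lambda$ and $|\ddot\Lambda|\leq C\rho^2\Lambda$. Summing over $i$, we find
\begin{equation}\label{Xest}
a_\alpha(x_1)\cdot X_1+a_\alpha(x_2)\cdot X_2-2a_\alpha(x_0)\cdot X_0\leq C\rho^2\Lambda\Theta.
\end{equation}

Since $u$ is a supersolution, $\cL_\alpha(P_0,X_0)\leq0$ for some $\alpha$. Since $u$ is a subsolution, $\cL_\alpha(P_i,X_i)\geq0$ for $i=1,2$ with the same $\alpha$. So the left side of \eqref{Gest} is at most that of \eqref{Xest}. We conclude that $\Lambda\leq C\rho^2$, that is, $K\leq C$. \qed

\subsection{Proof of Theorem \ref{A'}}

Since \eqref{mono} holds locally, it is enough to prove the estimate. Suppose that $V(x)-V(y)-\Phi(x,y)$ is positive somewhere in $\overline B_2\times B_1$. Where it is positive, $|x-y|\leq C/\rho(y)$. By the uniform continuity of $V$, the supremum is therefore attained, at a point with $x\neq y$. Lemma \ref{two}, with $W=V$ and $r=V(y)$, contradicts the fact that $V$ is a supersolution. Thus $u$ satisfies a local Lipschitz estimate.

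Lemma \ref{three}, applied in smaller coordinate balls, now shows that $CI-D^2u$ is locally a nonnegative matrix-valued measure. The inequality $\cL_{\alpha_0}[u]\geq0$ gives $\Delta_gu\geq-C$ in the viscosity sense, and hence in the sense of distributions \cite{Ish}. The $g$-trace of $CI-D^2u$ is therefore bounded above, and $|D^2u|\leq C$. \qed

\section{Proof of Theorem \ref{B}}

Again we prove a more general statement. Together with Theorem \ref{A'}, it contains the case $H>0$ of \cite[Theorem 1.3$'$]{Dun}.

\begin{customthm}{\ref{B}$'$}\label{B'}
Let $M$, $\Gamma$ and $p$ be as in Theorem \ref{B}. Suppose that $u\in W^{2,p}_\loc(\Omega)$ takes values in $[z_0,z_1]$ and satisfies \eqref{gen} a.e., and that \eqref{mono} holds. Then $u$ agrees a.e.\ with a continuous viscosity solution to \eqref{gen}.
\end{customthm}

\subsection{Notation and outline of the proof}

For $1<p\leq k$, write $\Gamma_{k,p}$ for the cone $(\Gamma_k^+)^\tau$ with $p_{k,\tau}=p$. Given $\lambda\in\R^n$, let $\nu_1\geq\dots\geq\nu_k$ be the roots of the $(n-k)$th derivative of $\prod_i(t-\lambda_i)$. These are the roots of $\sigma_k(\lambda-t\one)$, their mean is $\bar\lambda=\sigma_1(\lambda)/n$, and $\lambda\in\Gamma_k^+$ if and only if $\nu_k>0$. Consequently
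\begin{equation}\label{cone}
\Gamma_{k,p}=\{\lambda:(p-1)\varrho_k<\bar\lambda\},\quad\text{where }\varrho_k=\frac{\bar\lambda-\nu_k}{k-1}.
\end{equation}
Let $k\geq3$, and let $\nu_k+\delta$ be the smallest root of the next derivative. If $\delta>0$, then
\[
\frac1\delta=\sum_{i<k}\frac1{\nu_i-\nu_k-\delta}\geq\frac{k-1}{k\varrho_k-\delta}
\]
by the Cauchy--Schwarz inequality. So in all cases $\delta\leq\varrho_k$, which says that $\varrho_{k-1}\geq\varrho_k$. Hence $\Gamma_{k-1,p}\subseteq\Gamma_{k,p}$ for $p\leq k-1$.

We may therefore assume $\Gamma_{k,p_*}\subseteq\Gamma$ with $k=\lceil p_*\rceil$, where $p_*$ is the threshold exponent in the theorem. After lowering $p$ and shrinking the coordinate ball, we are in one of two cases.

\smallskip\noindent\textit{Case I.} $p=k\geq2$ and $\Gamma_k^+\subseteq\Gamma$.

\smallskip\noindent\textit{Case II.} $k-1<p<k$, and for all $\alpha\in\cK$, $x\in\overline B_2$ and matrices $X$ with $\lambda(X)\in\overline{\Gamma_{k,p}}$,
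\begin{equation}\label{II}
a_\alpha(x)\geq cI,\qquad a_\alpha(x)\cdot X\geq0,\qquad a_{\alpha_0}(x)\cdot X\geq c|X|.
\end{equation}
Indeed, if $p_*<k$ then $(1,0,\dots,0)\in\Gamma$, which gives the first inequality. On a Euclidean domain we take $p=p_*$; the other two inequalities hold because $\Gamma_{k,p}\subseteq\Gamma$ and $|\lambda|\leq C\sigma_1(\lambda)$ on $\Gamma_{k,p}$. Otherwise we take $p>p_*$. Then $\overline{\Gamma_{k,p}}\setminus\{0\}\subset\Gamma_{k,p_*}$ by \eqref{cone}, so the two inequalities persist when $\Xi$ is close to a multiple of $I$.

\smallskip
From now on constants may depend on $u$. Embed $B_4$ in a torus $\mathbb T$, with a smooth metric which agrees with $g$ on $B_3$ and is still called $g$. Using a cutoff function, extend $u|_{B_3}$ to $\tilde u\in W^{2,p}(\mathbb T)$ with values in $[z_0,z_1]$. Define
\[
u_j=e^{\Delta/j}\tilde u,\qquad V_j=\ln(u_j-z_*),\qquad F_j=(\tF[V_j])^+,\qquad E_j=(\tL_{\alpha_0}[V_j])^+.
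\]
The functions $u_j$ are smooth, take values in $[z_0,z_1]$, and converge to $\tilde u$ in $W^{2,p}$, since $p>1$. By the Gagliardo--Nirenberg inequality they also converge in $W^{1,2p}$. Passing to a subsequence, we assume that they converge a.e. Since $\cF[u]=0$ a.e.,
\begin{equation}\label{errors}
\|F_j\|_{L^p(B_2)}\to0,\qquad\|E_j\|_{L^p(B_2)}\leq C.
\end{equation}

Let $u^*(x)=\lim_{r\to0}\operatorname{ess\,sup}_{B_r(x)}u$. This function is upper semicontinuous and $u\leq u^*$ a.e. In this section $V=\ln(u^*-z_*)$. We have $\Delta u\geq-C$ a.e.\ in $B_3$, and the heat kernel is bounded away from the diagonal. Hence $\partial_te^{t\Delta}\tilde u=e^{t\Delta}\Delta\tilde u\geq-C$ on $B_{5/2}$ for $0<t\leq1$. It follows that
\begin{equation}\label{above}
V\leq V_j+C/j\quad\text{on }\overline B_2.
\end{equation}

The following substitute for Bony's maximum principle is the main step.

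\begin{lem}\label{key}
Let $v_j:B_1\to[-m_0,0]$ be lower semicontinuous functions with compact support, and let $m_0,N,\ep>0$ be independent of $j$. Suppose that
\begin{equation}\label{contact}
a_\alpha\cdot D^2w-N|Dw|^2+\ep\leq\tL_\alpha[V_j]\quad\text{at }y,\quad\text{for all }\alpha\in\cK,
\end{equation}
whenever $v_j(y)<0$, $w$ is smooth near $y$, and $w-v_j$ has a local maximum at $y$. Then $v_j\to0$ in measure.
\end{lem}

We will apply Lemma \ref{key} twice: first to show that $u$ is Lipschitz, and then to show that it is a viscosity supersolution.

\subsection{Proof of Lemma \ref{key} in Case I}

For smooth $w$ on $\mathbb T$, put
\[
Z[w]=\nabla^2w-N|\nabla w|^2g+\ep g.
\]
We abbreviate $\sigma_l(\lambda(Z))$ to $\sigma_l(Z)$, and begin with an integral inequality.

\begin{lem}\label{int}
There is $C_0=C_0(\mathbb T,g)$ with the following property. Suppose that $N\ep\geq C_0$ and $\lambda(Z[w])\in\Gamma_k^+$ on $\mathbb T$. Let $\phi(z)=(e^{-\beta z}-e^{\beta\delta})^+$, where $\beta=C_0N$ and $\delta>0$. Then
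\[
\ep^k\int_{\mathbb T}\phi(w)\leq C_0\int_{\mathbb T}\phi(w)\,\sigma_k(Z[w]).
\]
\end{lem}

\begin{proof}
In this proof $C$ depends only on $(\mathbb T,g)$. Write $\sigma_l=\sigma_l(Z)$, and let $T_l$ be the Newton tensors of $Z=Z[w]$. They satisfy
\[
T_lZ=\sigma_{l+1}I-T_{l+1},\qquad\tr T_l=(n-l)\sigma_l,\qquad\tr(T_lZ)=(l+1)\sigma_{l+1},
\]
and $T_l>0$ for $l\leq k-1$. Put $s=N|\nabla w|^2$, $P=s+\ep$ and $t_l=NT_l(\nabla w,\nabla w)$. Quantities with index $-1$ are zero. Since $\nabla s=2N(Z+(s-\ep)I)\nabla w$,
\begin{equation}\label{Ts}
T_l(\nabla w,\nabla s)=2\big[s\sigma_{l+1}-t_{l+1}+(s-\ep)t_l\big].
\end{equation}

Differentiate the formula $(T_l)^j_i=\frac1{l!}\delta^{jj_1\dots j_l}_{ii_1\dots i_l}Z^{i_1}_{j_1}\cdots Z^{i_l}_{j_l}$ and commute derivatives. This gives
\begin{equation}\label{divT}
\dv T_l=-(n-l)T_{l-1}\nabla s+\mathcal R_l.
\end{equation}
In a frame which diagonalises $Z$, each term of $\mathcal R_l$ is the product of a curvature component, a component of $\nabla w$, and $l-1$ eigenvalues of $Z$ with distinct indices. Such products of eigenvalues are controlled as follows. For $\lambda\in\Gamma_k^+$ and $1\leq j\leq k-1$, let $(\lambda|i)\in\Gamma_{k-1}^+$ denote $\lambda$ with $\lambda_i$ deleted. The numbers $\sigma_j(\lambda|i)$ are positive with sum $(n-j)\sigma_j(\lambda)$, so
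\[
|\lambda_i|\sigma_{j-1}(\lambda|i)=|\sigma_j(\lambda)-\sigma_j(\lambda|i)|\leq n\sigma_j(\lambda).
\]
By induction, $|\lambda_{i_1}\cdots\lambda_{i_j}|\leq n^j\sigma_j(\lambda)$. Thus $|\mathcal R_l|\leq C|\nabla w|\sigma_{l-1}$ for $l\leq k-1$.

For $0\leq l\leq k-1$, let $m=k-1-l$ and $X_l=P^mT_l\nabla w$. By \eqref{Ts} and \eqref{divT},
\begin{align*}
\dv X_l&=P^m\big[(l+1)\sigma_{l+1}-(n-l)P\sigma_l+2(n-l)\big(t_l-(s-\ep)t_{l-1}\big)+\langle\mathcal R_l,\nabla w\rangle\big]\\
&\quad+2mP^{m-1}\big[s\sigma_{l+1}-t_{l+1}+(s-\ep)t_l\big].
\end{align*}
Set $S_l=P^{k-l}\sigma_l$ and $\mathcal T=\sum_{l=0}^{k-1}P^{k-1-l}t_l$. Note that $t_{l+1}\geq0$ when $m\geq1$, and that $|\nabla w|^2\leq P^2/(N\ep)$. Therefore
\[
\dv X_l\leq2kS_{l+1}-S_l+\frac C{N\ep}S_{l-1}+C\mathcal T.
\]
For $X=\sum_{l=0}^{k-1}(4k)^lX_l$ and $N\ep$ large, the terms $S_1,\dots,S_{k-1}$ have negative total coefficients. Since $S_0=P^k\geq\ep^k$, we obtain
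\[
\dv X\leq C\sigma_k-\tfrac12\ep^k+C\mathcal T,\qquad N\langle X,\nabla w\rangle\geq\mathcal T.
\]
As $\phi'\leq-\beta\phi$, it follows that
\[
0=\int_{\mathbb T}\dv(\phi(w)X)\leq\int_{\mathbb T}\phi(w)\big[C\sigma_k-\tfrac12\ep^k+(C-C_0)\mathcal T\big].
\]
This proves the lemma if $C_0$ is large.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key} in Case I]
Extend $v_j$ by zero to $\mathbb T$. After halving $\ep$ and increasing $N$ to absorb the Christoffel terms, \eqref{contact} gives $a\cdot Z[w]\leq\tL_\alpha[V_j]$ at $y$ for every $\alpha=(a,\theta)$. We may also assume $N\ep\geq C_0$.

Suppose in addition that $Z=Z[w](y)$ has eigenvalues in $\Gamma_k^+$. Let $t_0>0$ satisfy $\lambda(Z-t_0g)\in\partial\Gamma_k^+$. Since $\Gamma_k^+\subseteq\Gamma$, we have $a\cdot Z\geq t_0$ for all $\alpha$, and so $t_0\leq F_j(y)$. Taking $\alpha=\alpha_0$ gives $\sigma_1(Z)\leq nE_j(y)$. By Maclaurin's inequality,
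\begin{equation}\label{small}
\sigma_k(Z)=(n-k+1)\int_0^{t_0}\sigma_{k-1}(Z-tg)\,dt\leq C_1F_j(y)E_j(y)^{k-1}.
\end{equation}
By \eqref{errors} and H\"older's inequality, there are smooth functions $\gamma_j>0$ on $\mathbb T$ with
\[
\gamma_j^k>C_1F_jE_j^{k-1}\ \text{ on }\overline B_1,\qquad\int_{\mathbb T}\gamma_j^k\to0.
\]

Fix $\delta\in(0,m_0)$, and let $\ep_1=\sigma_k(\ep\one)^{1/k}$. For each $j$, choose a smooth $\chi>0$ on $\R$ with $\chi'>0$ and
\[
\chi(-m_0)=1,\quad\chi(-\delta)=2,\quad\chi(-m_0-1)\max\gamma_j<\ep_1<\chi(0)\min\gamma_j.
\]
We solve
\begin{equation}\label{aux}
\sigma_k(Z[w])^{1/k}=\gamma_j\chi(w),\qquad\lambda(Z[w])\in\Gamma_k^+\quad\text{on }\mathbb T
\end{equation}
by the continuity method, deforming $\gamma_j$ linearly to the constant $\min\gamma_j$. For that constant there is a constant solution. Evaluating the equation at the extrema of $w$ shows that $-m_0-1<w<0$ along the path. Theorem \ref{A'}, with $H=N$ and $J=\ep g$, gives $C^{1,1}$ bounds, and the Evans--Krylov and Schauder estimates give higher order bounds. The linearised operator is invertible because $\chi'>0$. So \eqref{aux} has a smooth solution $w$, with $-m_0-1<w<0$.

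We claim that $w\leq v_j$. Otherwise $w-v_j$ has a positive maximum at some point $y$, where $-m_0\leq v_j(y)<w(y)<0$. Then $\sigma_k(Z[w])\geq\gamma_j^k$ at $y$, contrary to \eqref{small}.

Now apply Lemma \ref{int}. The function $\phi$ is nonincreasing, and $\chi\leq2$ on its support. Hence
\[
\ep^k\int_{\mathbb T}\phi(v_j)\leq\ep^k\int_{\mathbb T}\phi(w)\leq2^kC_0\,e^{\beta(m_0+1)}\int_{\mathbb T}\gamma_j^k\to0.
\]
Thus $|\{v_j<-2\delta\}|\to0$ for every small $\delta$.
\end{proof}

\subsection{Proof of Lemma \ref{key} in Case II}

Let $m=k-1$, so that $m<p<m+1$. For a list $\lambda=(\lambda_1\geq\dots\geq\lambda_d)$ with $d\geq m+1$, define
\[
\mathcal G_\lambda(t)=(-1)^m\sum_{i=0}^d\frac{(-1)^i\sigma_i(\lambda)}{p-i}\,t^{p-i},\qquad t>0.
\]
If $\lambda\in\overline{\Gamma_m^+}$, then $\lambda_m\geq0$, with strict inequality in $\Gamma_m^+$. Set $Q(\lambda)=\mathcal G_\lambda(\lambda_m)$ if $\lambda_m>0$, and $Q(\lambda)=0$ if $\lambda_m=0$. For matrices we write $Q(X)=Q(\lambda(X))$. We quote the following result.

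\begin{thm}[{\cite[Propositions 3.2 and 4.2]{CTW}}]\label{CTWthm}
On $\overline{\Gamma_m^+}\subset\R^n$, the function $Q$ is continuous and homogeneous of degree $p$, and $Q\leq C\sigma_m^{p/m}$. Moreover $Q(I)=n!/\prod_{i=0}^n|p-i|$, and
\[
\int_{B_R}Q(D^2w)\,dx\geq\frac{Q(I)}{n}R^{1-p}\int_{\partial B_R}(\partial_rw)^p\,dS
\]
for every $w\in C^{1,1}(\overline B_R)$ with $w=0$ on $\partial B_R$ and $\lambda(D^2w)\in\overline{\Gamma_m^+}$ a.e.
\end{thm}

We also need a sign property of $Q$. The analogous property for the cones $(\Gamma_n^+)^\tau$ is the subject of \cite[Section 6]{CTW}.

\begin{lem}\label{sign}
If $\lambda\in\overline{\Gamma_m^+}\setminus\Gamma_{k,p}$, then $Q(\lambda)\leq0$.
\end{lem}

\begin{proof}
By Theorem \ref{CTWthm} we may assume $\lambda\in\Gamma_m^+$. Let $\Pi_\lambda(t)=\prod_i(t-\lambda_i)$, so that $\mathcal G_\lambda'=(-1)^mt^{p-d-1}\Pi_\lambda$. Suppose $d\geq m+2$, and let $\lambda'$ be the list of roots of $\Pi_\lambda'$. Then $\sigma_i(\lambda')=\frac{d-i}d\sigma_i(\lambda)$. Hence $\lambda'\in\Gamma_m^+$, and
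\[
d\,\mathcal G_{\lambda'}=(d-p)\mathcal G_\lambda+(-1)^mt^{p-d}\Pi_\lambda.
\]
By interlacing, $\mathcal G_{\lambda'}'\leq0$ on $[\lambda_m',\lambda_m]$. It follows that $Q(\lambda')\geq\mathcal G_{\lambda'}(\lambda_m)=\frac{d-p}dQ(\lambda)$. Repeating this step, we see that it suffices to prove $Q(\nu)\leq0$ for the list $\nu=(\nu_1,\dots,\nu_{m+1})$ in \eqref{cone}.

Put $\varsigma=m+1-p\in(0,1)$ and $a=-\nu_{m+1}$, and let $\hat\nu$ be the mean of $\nu_1,\dots,\nu_m$. By \eqref{cone}, the condition $\lambda\notin\Gamma_{k,p}$ reads $a/\varsigma\geq\hat\nu/p$. Let $R(t)=\prod_{i\leq m}(\nu_i-t)$, so that $\mathcal G_\nu'=t^{-\varsigma-1}(t+a)R$. Then
\[
\mathcal G_\nu(t)=\int_0^ts^{-\varsigma}\Big(R(s)+\frac a\varsigma R'(s)\Big)ds-\frac a\varsigma t^{-\varsigma}R(t),
\]
because the two sides have the same derivative and contain only non-integer powers of $t$. For $i\leq m$ set
\[
I_i=\int_0^{\nu_m}\frac{s^{-\varsigma}R(s)}{\nu_i-s}\,ds>0.
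\]
The identity $\int_0^{\nu_m}(s^{1-\varsigma}R)'\,ds=0$ gives $p\int_0^{\nu_m}s^{-\varsigma}R\,ds=\sum_i\nu_iI_i$. Therefore
\[
Q(\nu)=\sum_{i=1}^m\Big(\frac{\nu_i}p-\frac a\varsigma\Big)I_i\leq\frac1p\sum_{i=1}^m(\nu_i-\hat\nu)I_i.
\]
The last sum is nonpositive by Chebyshev's inequality, since the $\nu_i$ and the $I_i$ are oppositely ordered.
\end{proof}

For $\lambda(X)\in\overline{\Gamma_{k,p}}$, let $\mathrm d(X)=\max\{t:\lambda(X-tI)\in\overline{\Gamma_{k,p}}\}$. By Lemma \ref{sign}, continuity and homogeneity, for each $\eta>0$ there is $C_\eta$ such that
\begin{equation}\label{Qbound}
Q(X)\leq\eta|X|^p+C_\eta\,\mathrm d(X)^p\quad\text{if }\lambda(X)\in\overline{\Gamma_m^+}\cap\overline{\Gamma_{k,p}}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{key} in Case II]
We first remove the gradient term. Using \eqref{II}, choose $\beta,\ep'>0$ such that $\beta a_\alpha\geq NI$ and $\ep'\tr a_\alpha\leq\ep$. Set $\tilde v_j=(1-e^{-\beta v_j})/(\beta\ep')$, extended by zero to $\R^n$. Suppose that a smooth function $\zeta$ touches $\tilde v_j$ from below at a point $y$ with $\tilde v_j(y)<0$. We apply \eqref{contact} to $w=-\beta^{-1}\ln(1-\beta\ep'\zeta)$, for which
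\[
D^2w=\ep'e^{\beta w}D^2\zeta+\beta\,Dw\otimes Dw.
\]
Since $-m_0\leq w(y)<0$, the matrix $X=D^2\zeta(y)+I$ satisfies $a_\alpha\cdot X\leq C(\tL_\alpha[V_j])^+$ at $y$ for all $\alpha$. By \eqref{II},
\begin{equation}\label{contactII}
\lambda(X)\in\Gamma_{k,p}\quad\Longrightarrow\quad\mathrm d(X)\leq C\big(F_j(y)+j^{-1}\big)\ \text{ and }\ |X|\leq C\big(E_j(y)+1\big).
\end{equation}
Now replace $\tilde v_j$ by its inf-convolution, with a small parameter depending on $j$. The new function is semiconcave, is still compactly supported in $B_1$, and is negative wherever $v_j$ is. Its test functions translate to test functions for the old function at nearby points. Since $F_j$ and $E_j$ are continuous, \eqref{contactII} remains valid after enlarging $C$.

Let $\Psi=\tilde v_j+\frac12|x|^2$. Let $U$ be the supremum of all continuous functions $w\leq\Psi$ on $\R^n$ with $\lambda(D^2w)\in\overline{\Gamma_m^+}$ in the viscosity sense. This differential inclusion is preserved under translations, averages and maxima \cite{TW}. The tangent planes of $\frac12|x|^2$ at distant points lie below $\Psi$, so $U=\frac12|x|^2$ outside a compact set.

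If $w_1,w_2$ are competitors, then so is $\frac12(w_1(\cdot+h)+w_2(\cdot-h))-C_j|h|^2$, by the semiconcavity of $\Psi$. (This device goes back to Bedford \& Taylor \cite{BT}.) Hence $U$ is semiconcave. It is then itself a competitor, so it is subharmonic and belongs to $C^{1,1}$.

We examine $Q(D^2U)$ at points where $U$ is twice differentiable.
\begin{itemize}
\item On $\{U=\frac12|x|^2\}$, we have $D^2U=I$ a.e.
\item On $\{U<\Psi\}$, we have $\lambda(D^2U)\in\partial\Gamma_m^+$. Otherwise $U$ could be increased near the point by taking its maximum with a quadratic polynomial. So $Q(D^2U)\leq0$ there.
\item At the remaining points, $U=\Psi$ and $\tilde v_j<0$. Testing with Taylor polynomials shows that \eqref{contactII} holds for $X=D^2U$.
\end{itemize}
For large $R$, Theorem \ref{CTWthm} applied to $U-\frac12R^2$ gives $\int_{B_R}Q(D^2U)\geq Q(I)|B_R|$. Subtract the contribution of $\{U=\frac12|x|^2\}$, and use Lemma \ref{sign} and \eqref{Qbound}. This yields
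\[
Q(I)\,|\{v_j<0\}|\leq Q(I)\,|\{U<\tfrac12|x|^2\}|\leq C\int_{B_1}\Big(\eta(E_j+1)^p+C_\eta(F_j+j^{-1})^p\Big)dx.
\]
In view of \eqref{errors}, the lemma follows on letting $j\to\infty$ and then $\eta\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{B'}}

\textit{Step 1: $u^*$ is a viscosity subsolution.} Suppose that a smooth $\varphi$ touches $u^*$ strictly from above at $x_0$, and that $\cL_\alpha[\varphi](x_0)<0$ for some $\alpha$. Replacing $\alpha$ by a convex combination with $\alpha_0$, we may assume that $a_\alpha$ is positive definite. Choose a ball $B$ about $x_0$ on which $\cL_\alpha[\varphi]\leq-\ep<0$.

For small $\delta>0$, the function $\zeta=(u-\varphi+\delta)^+\in W^{1,2}(B)$ has compact support and satisfies $0\leq\zeta\leq\delta$. By the definition of $u^*$, it is positive on a set of positive measure. On that set, the convexity of $G_\alpha$ in $q$ gives
\[
a_\alpha\cdot D^2(u-\varphi)\geq\ep-C\delta-C|D\zeta|\quad\text{a.e.}
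\]
Multiplying by $\zeta$ and integrating by parts, we get
\[
c\int|D\zeta|^2+(\ep-C\delta)\int\zeta\leq C\int\zeta|D\zeta|\leq c\int|D\zeta|^2+C\delta\int\zeta.
\]
This is impossible for small $\delta$.

\smallskip\noindent\textit{Step 2: $u$ is locally Lipschitz.} With $\Phi$ as in Lemma \ref{two} and $\delta\in(0,1)$, define on $B_1$
\[
\widehat V(y)=\max_{x\in\overline B_2}\big(V(x)-\Phi(x,y)\big),\qquad v_j=\min\{0,\,V_j-\widehat V+\delta\}.
\]
Then $\widehat V\geq V$ is upper semicontinuous, and the $v_j$ are lower semicontinuous and uniformly bounded. Take $j$ so large that $V\leq V_j+\delta/2$, as \eqref{above} permits. A maximiser $x$ for $\widehat V(y)$ satisfies $|x-y|\leq C/\rho(y)$. So near $\partial B_1$ we have $\widehat V(y)\leq V_j(x)+\delta/2<V_j(y)+\delta$, and $v_j$ has compact support.

We verify \eqref{contact}. Let $w-v_j$ have a local maximum at $y$ with $v_j(y)<0$, and let $x$ be a maximiser for $\widehat V(y)$. Then $V(x)-V_j(y)\geq\Phi(x,y)+\delta$, and in particular $x\neq y$. Lemma \ref{two} applies with $W=V_j-w$ and $r=V_j(y)$. Thus $q=DV_j(y)-Dw(y)$ satisfies $|q|\geq1$, and for all $\alpha$,
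\[
a_\alpha\cdot D^2(V_j-w)-\tG_\alpha(y,V_j,q)\geq c_1\delta|q|^2\quad\text{at }y.
\]
Using \eqref{Gt} and Young's inequality, we deduce
\begin{align*}
a_\alpha\cdot D^2w&\leq\tL_\alpha[V_j]+\tG_\alpha(y,V_j,q+Dw)-\tG_\alpha(y,V_j,q)-c_1\delta|q|^2\\
&\leq\tL_\alpha[V_j]+C\delta^{-1}|Dw|^2-\tfrac12c_1\delta.
\end{align*}
This is \eqref{contact}. Lemma \ref{key} now gives $\widehat V\leq\ln(u-z_*)+\delta$ a.e. Letting $\delta\to0$, we find that for a.e.\ $y\in B_1$,
\[
u(y)=u^*(y)\quad\text{and}\quad V(x)-V(y)\leq L\rho(y)|x-y|\ \text{ for all }x\in\overline B_2.
\]
Hence $u$ has a locally Lipschitz representative, which must be $u^*$. As the coordinate ball was arbitrary, $u$ is continuous in $\Omega$, and $V_j\to V$ uniformly on $\overline B_2$.

\smallskip\noindent\textit{Step 3: $u$ is a viscosity supersolution.} Suppose that a smooth $\varphi$ touches $V$ strictly from below at $x_0\in B_1$, and that $\tF[\varphi]\geq3\ep>0$ on a ball $B\Subset B_1$ about $x_0$. For small $\delta>0$, let $v_j=\min\{0,V_j-\varphi-\delta\}$ in $B$ and $v_j=0$ elsewhere. For large $j$, the function $v_j$ has compact support in $B$, and $|V_j-\varphi|\leq\delta$ on $\{v_j<0\}$.

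At a local maximum of $w-v_j$ in this set, $Dw=D(V_j-\varphi)$ and $D^2w\leq D^2(V_j-\varphi)$. Hence
\[
a_\alpha\cdot D^2w\leq\tL_\alpha[V_j]-3\ep+C\delta+C\big(|Dw|+|Dw|^2\big).
\]
If $C\delta\leq\ep$, this implies \eqref{contact}, and so $v_j\to0$ in measure. But $v_j\to\min\{0,V-\varphi-\delta\}$ uniformly in $B$, and this limit is negative near $x_0$. The contradiction completes the proof. \qed

\section{Proof of Theorem \ref{C}}

In this section $g$ is Euclidean and the equation is $f(\lambda(uA_u))=1$.

\subsection{Proof of part (a)}

Write $\mu=\mu_\Gamma$, and fix $\ep\in(0,1)$ with $p(1+\mu+\ep)<n-\ep$. Call $P=a+b|x-x_0|^2$, with $a,b>0$, a \emph{round function of curvature} $K=2ab$. It satisfies $PA_P=KI$. For large $t$, define $m(t)<\mu$ by $f(-m(t),1,\dots,1)=1/t$. Then $m(t)\to\mu\geq0$ as $t\to\infty$, so we may fix $K_0\geq1$ with $1+m(t)\geq\frac34$ for $t\geq K_0$.

\smallskip\noindent\textit{A radial modification.} Let $K\geq K_0$ and $P_0=1+\frac K2|x|^2$. For a radial function $U(r)$, the tangential and radial eigenvalues of $UA_U$ are
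\[
t=\frac{UU'}r-\frac{(U')^2}2,\qquad s=UU''-\frac{(U')^2}2,
\]
and the equation holds if $s=-m(t)t$. Solve this ODE inwards from a small radius $r=\delta$, with the same value and derivative there as $P_0$. Since $t'=(s-t)(\ln(r/U))'$, we have
\[
(\ln t)'=-(1+m(t))\,(\ln(r/U))',\qquad t(\delta)=K.
\]
As long as $r\geq\delta/2$, $|U-1|\leq\frac1{10}$ and $|U'|\leq1$, this gives $K\leq t\leq CK$. The formula for $t$ then gives $0<U'\leq CK\delta$. So for small $\delta$ the solution exists on $[\delta/2,\delta]$, with $U=1+O(K\delta^2)$, and $K'=t(\delta/2)$ satisfies
\begin{equation}\label{growth}
2^{1/2}K\leq K'\leq2^{1+\mu+\ep}K.
\end{equation}
Extend $U$ to $B_{\delta/2}$ by the round function centred at $0$ with the same value and derivative at $r=\delta/2$. Its curvature is $K'$. Extend $U$ by $P_0$ outside $B_\delta$. Then $U$ is $C^{1,1}$ and solves the equation in the annulus. Moreover $|UA_U|\leq CK$, and $U-P_0\to0$ in $C^1$ as $\delta\to0$.

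\smallskip\noindent\textit{Moving the modification.} Let $P$ be any round function of curvature $K$, and let $x_1\in\R^n$. The metrics $P^{-2}|dx|^2$ and $P_0^{-2}|dx|^2$ extend to round spheres of the same radius. So there is a M\"obius map $T$ with $T(x_1)=0$ and $P=|T'|^{-1}P_0\circ T$, where $|T'|$ is the conformal factor of $T$. The transformation $U\mapsto|T'|^{-1}U\circ T$ preserves the eigenvalues of $UA_U$ and the class of round functions. It therefore yields a modification of $P$ in the ball $T^{-1}(B_\delta)$, with the properties above. As $\delta\to0$ this ball shrinks to $x_1$, and the fraction of its volume occupied by the inner ball $T^{-1}(B_{\delta/2})$ tends to $2^{-n}$.

\smallskip\noindent\textit{Iteration.} Start with $u_0=1+\frac{K_0}2|x|^2$ on $D_0=B_1$. Suppose that $D_j$ is a disjoint union of open balls, on each of which $u_j$ is round. By Vitali's theorem, cover almost all of $D_j$ by disjoint closed balls of the above type contained in $D_j$. Choose them so small that each modification has $C^1$ norm at most $2^{-j-2}$, and each inner ball has volume fraction at most $2^{\ep-n}$. Let $u_{j+1}$ be the modified function, and let $D_{j+1}$ be the union of the inner balls.

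Then $u_{j+1}\geq\frac12$, the gradients are uniformly bounded, and $u_{j+1}=u_j$ outside $D_j$. By \eqref{growth}, the function $u_{j+1}$ is $C^{1,1}$, with
\[
|D^2u_j|+|D^2u_{j+1}|\leq C2^{(1+\mu+\ep)j}\ \text{ a.e.\ in }D_j,\qquad|D_j|\leq2^{(\ep-n)j}|B_1|.
\]
By the choice of $\ep$, the sequence $u_j$ converges in $C^1\cap W^{2,p}(B_1)$ to a function $u\geq\frac12$. Since $u=u_j$ outside $D_j$ and $|D_j|\to0$, the limit solves the equation a.e. On $D_j\setminus D_{j+1}$, the matrix $uA_u$ has an eigenvalue at least $2^{j/2}K_0$ a.e. For each $j\geq1$, this set meets every ball of $D_1$ in positive measure. Hence $u\notin C^{1,1}_\loc(B_1)$. \qed

\subsection{Proof of part (b)}

Let $m=\kappa_\Gamma\geq2$. We look for $u=U(r)$, where $r=|(x_1,\dots,x_m)|$. With $q=(U')^2/(2U)$ and $t=U'/r-q$, the eigenvalues of $A_u$ are
\[
(s,t,\dots,t,-q,\dots,-q),\qquad s=U''-q,
\]
where $t$ occurs $m-1$ times. Suppose that $\frac12\leq U,U'\leq2$, so that $0<q\leq4$. Choose $s_0$ so large that the vector with $m$ entries $s_0$ and $n-m$ entries $-4$ lies in $\Gamma$ and has $f>2$.

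For small $r$ we have $t\geq s_0$. The displayed vector then lies in $\Gamma$ and has $f>2$ when $s=s_0$. It lies outside $\Gamma$ when $s=0$, by the minimality of $m$. So there is a unique $s=s(r,U,U')\in(0,s_0)$ for which $f=1/U$, and it depends continuously on its arguments for $r>0$. The problem
\[
U''=q+s(r,U,U'),\qquad U(0)=U'(0)=1
\]
has a bounded right side. By Carath\'eodory's theorem it has a $C^{1,1}$ solution on some interval $[0,\delta]$.

The resulting function $u$ is positive and Lipschitz in $B_\delta$, solves the equation on $\{r>0\}$, and is not differentiable on $\{r=0\}$. Finally, $|D^2u|\leq C/r$ and $\{r=0\}$ has codimension $m\geq2$. Therefore $u\in W^{2,p}(B_\delta)$ for every $p<m$. \qed

\begin{thebibliography}{99}

\bibitem{AFS} K. Astala, D. Faraco and L. Sz\'ekelyhidi, Jr., \emph{Convex integration and the $L^p$ theory of elliptic equations}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 7 (2008), 1--50.

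\bibitem{BCGJ} J. Bao, J. Chen, B. Guan and M. Ji, \emph{Liouville property and regularity of a Hessian quotient equation}, Amer. J. Math. 125 (2003), 301--316.

\bibitem{Bar} G. Barles, \emph{A weak Bernstein method for fully nonlinear elliptic equations}, Differential Integral Equations 4 (1991), 241--262.

\bibitem{BT} E. Bedford and B. A. Taylor, \emph{The Dirichlet problem for a complex Monge--Amp\`ere equation}, Invent. Math. 37 (1976), 1--44.

\bibitem{Bony} J.-M. Bony, \emph{Principe du maximum dans les espaces de Sobolev}, C. R. Acad. Sci. Paris 265 (1967), 333--336.

\bibitem{CC} L. Caffarelli and X. Cabr\'e, \emph{Fully nonlinear elliptic equations}, Amer. Math. Soc. Colloq. Publ. 43, 1995.

\bibitem{CNS} L. Caffarelli, L. Nirenberg and J. Spruck, \emph{The Dirichlet problem for nonlinear second order elliptic equations, III}, Acta Math. 155 (1985), 261--301.

\bibitem{CTW} S. Chen, N. S. Trudinger and X.-J. Wang, \emph{Sharp maximum estimates for linear uniformly elliptic equations with measurable coefficients}, arXiv:2610.23596.

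\bibitem{Chen} S.-Y. S. Chen, \emph{Local estimates for some fully nonlinear elliptic equations}, Int. Math. Res. Not. (2005), 3403--3425.

\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{Dun} J. A. J. Duncan, \emph{Interior regularity for strong solutions to a class of fully nonlinear elliptic equations}, arXiv:2209.10048.

\bibitem{DN} J. A. J. Duncan and L. Nguyen, \emph{Local pointwise second derivative estimates for strong solutions to the $\sigma_k$-Yamabe equation on Euclidean domains}, Calc. Var. Partial Differential Equations 60 (2021); arXiv:2009.06362.

\bibitem{Gon} M. d. M. Gonz\'alez, \emph{Singular sets of a class of locally conformally flat manifolds}, Duke Math. J. 129 (2005), 551--572.

\bibitem{GW} P. Guan and G. Wang, \emph{Local estimates for a class of fully nonlinear equations arising from conformal geometry}, Int. Math. Res. Not. (2003), 1413--1432.

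\bibitem{Han} Z.-C. Han, \emph{Local pointwise estimates for solutions of the $\sigma_2$ curvature equation on 4-manifolds}, Int. Math. Res. Not. (2004), 4269--4292.

\bibitem{HW} J.-Y. Hung and N. Wu, \emph{Sharp $L^q$ estimate of adjoint problem and Pucci conjecture}, arXiv:2610.19633.

\bibitem{Ish} H. Ishii, \emph{On the equivalence of two notions of weak solutions, viscosity solutions and distribution solutions}, Funkcial. Ekvac. 38 (1995), 101--120.

\bibitem{IL} H. Ishii and P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990), 26--78.

\bibitem{JT} F. Jiang and N. S. Trudinger, \emph{Oblique boundary value problems for augmented Hessian equations III}, arXiv:1812.01235.

\bibitem{KT} H.-J. Kuo and N. S. Trudinger, \emph{New maximum principles for linear elliptic equations}, Indiana Univ. Math. J. 56 (2007), 2439--2452.

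\bibitem{LL} A. Li and Y. Y. Li, \emph{On some conformally invariant fully nonlinear equations}, Comm. Pure Appl. Math. 56 (2003), 1416--1464.

\bibitem{Li} Y. Y. Li, \emph{Local gradient estimates of solutions to some conformally invariant fully nonlinear equations}, Comm. Pure Appl. Math. 62 (2009), 1293--1326.

\bibitem{LN} Y. Y. Li and L. Nguyen, \emph{Solutions to the $\sigma_k$-Loewner--Nirenberg problem on annuli are locally Lipschitz and not differentiable}, J. Math. Study 54 (2021), 123--141.

\bibitem{LNW} Y. Y. Li, L. Nguyen and B. Wang, \emph{Comparison principles and Lipschitz regularity for some nonlinear degenerate elliptic equations}, Calc. Var. Partial Differential Equations 57 (2018), Paper No. 96.

\bibitem{MW} X.-N. Ma and W. Wu, \emph{$\sigma_k$-Yamabe measure}, arXiv:2407.17736.

\bibitem{TW} N. S. Trudinger and X.-J. Wang, \emph{Hessian measures II}, Ann. of Math. (2) 150 (1999), 579--604.

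\bibitem{Urb} J. Urbas, \emph{On the existence of nonclassical solutions for two classes of fully nonlinear elliptic equations}, Indiana Univ. Math. J. 39 (1990), 355--382.

\bibitem{Via} J. A. Viaclovsky, \emph{Conformal geometry, contact geometry, and the calculus of variations}, Duke Math. J. 101 (2000), 283--316.

\bibitem{Wang} X.-J. Wang, \emph{A priori estimates and existence for a class of fully nonlinear elliptic equations in conformal geometry}, Chinese Ann. Math. Ser. B 27 (2006), 169--178.

\bibitem{Wu} J. Wu, \emph{Regularity of viscosity solutions of the $\sigma_k$-Yamabe-type problem for $k>n/2$}, arXiv:2407.08300.

\end{thebibliography}

\end{document}
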